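\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\jump}{jump}

\begin{document}

\title{Minimum cycle bases of surface embedded graphs\\ in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how to compute a minimum cycle basis of an $n$-vertex graph with non-negative real edge weights, embedded on an orientable surface of genus~$g$, in $n\,(g\log n)^{O(1)}$ time. The basis is represented implicitly, and each of its cycles can be listed in time proportional to its length. The algorithm succeeds with high probability and uses random bits only to break ties. Borradaile, Chambers, Fox, and Nayyeri solved the problem in $O(n^\omega+2^{2g}n^2+m)$ time, and Fox and Stanley lowered this bound to $O(n^\omega+n^2g^2\log g+m)$. Near-linear time was known only for planar graphs.

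Our algorithm works over any field. Running it modulo a random prime gives the same time bound for directed minimum cycle bases.
\end{abstract}

\section{Introduction}

\subsection{Minimum cycle basis}

Let $G$ be a connected graph with $n$ vertices, $m$ edges, and non-negative edge weights, and let $\K$ be a field. Once the edges are oriented, every cycle of $G$ has an incidence vector with entries $0$ and $\pm1$. These vectors span the \emph{cycle space} of $G$ over $\K$, which has dimension $m-n+1$. A \emph{minimum cycle basis} is a set of cycles of least total weight that forms a basis of this space. The usual undirected problem has $\K=\mathbb{Z}_2$, and the \emph{directed} problem has $\K=\mathbb{Q}$.

Horton~\cite{horton} obtained a polynomial time algorithm in two steps. He lists a set of candidates that contains the basis, and then selects independent candidates greedily by weight. For general undirected graphs, later work led to a Monte Carlo bound of $O(m^\omega)$~\cite{amaldi}, where $\omega$ is the exponent of matrix multiplication, and to a deterministic bound of $O(nm^2/\log n+n^2m)$~\cite{mm}.

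In planar graphs the basis cycles can be taken to nest~\cite{hm}, so independence is easy to test. The cycles may have $\Omega(n^2)$ edges in total~\cite{wn}, but Borradaile, Sankowski, and Wulff-Nilsen~\cite{bsw} compute an implicit representation in $O(n\log^4 n)$ time. Borradaile, Eppstein, Nayyeri, and Wulff-Nilsen~\cite{benw} saved one logarithmic factor.

\subsection{Surface embedded graphs}

On surfaces of positive genus, basis cycles cross. Borradaile, Chambers, Fox, and Nayyeri~\cite{bcfn} proved that on an orientable surface they still nest within each homology class. They derived a deterministic $O(n^\omega+2^{2g}n^2+m)$ time algorithm for genus~$g$. Fox and Stanley~\cite{fs} made the dependence on the genus polynomial, with running time $O(n^\omega+n^2g^2\log g+m)$. They also solved the directed problem deterministically in $O(n^3g^2\log g+m)+n^{\omega+1}\log^{O(1)}n$ time. These algorithms test independence with dense linear algebra. Even if those tests were free, they would spend quadratic time on finding and examining candidates.

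\subsection{Our results}

We compute a minimum cycle basis of a simple graph embedded on an orientable surface of genus~$g$ in $n\,(g\log n)^{O(1)}$ time, over any field (Theorem~\ref{thm:main}). The bound does not depend on the edge weights. On every fixed orientable surface it is optimal up to a polylogarithmic factor. It also holds for the directed problem (Corollary~\ref{cor:directed}).

Unlike the algorithms of~\cite{bcfn,fs}, ours is randomized, because it breaks ties by a random perturbation. The exponent of $g\log n$ is a large constant that we do not optimize, so the earlier bounds remain better when $g$ is large compared to $n$. Like the earlier algorithms, ours needs an orientable surface.

We carry out both of Horton's steps in near-linear time. To find candidates, we run the planar algorithm of~\cite{bsw} in finite portions of covering spaces. Kutz~\cite{kutz} used such portions to find shortest non-trivial cycles. As in~\cite{fs}, a bound on systems of curves keeps the dependence on $g$ polynomial; we use one of Przytycki~\cite{prz}.

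Most of our work goes into the independence tests. We represent each cycle by a function on the faces. In the plane, the functions spanned by the basis cycles up to a given weight are exactly those that are constant on the parts of some partition. An uncrossing argument restores this property on a surface, provided that we first cut the surface into a small number of cells and look at one cell at a time. It remains to track how the cells interact. A cycle can spend nearly half of its weight in at most two cells. Starting from this observation, we prove that up to an error of small rank, the interactions only identify pairs of variables. Gaussian elimination therefore stays sparse.

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:candidates} constructs the candidates. Section~\ref{sec:signatures} contains the uncrossing argument. Section~\ref{sec:pieces} analyzes the effect of cutting, and Section~\ref{sec:selecting} gives the selection algorithm.

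\section{Preliminaries}
\label{sec:prelims}

Let $G=(V,E)$ be a simple connected graph with edge weights $w$, given with a cellular embedding on a closed orientable surface $\Sigma$ of genus $g\ge1$. Boundary components can be filled with discs, and loops and parallel edges can be subdivided. Let $F$ be the set of faces. Euler's formula gives $m=O(n+g)$. Operations in $\K$ and arithmetic on weights take unit time. We write $\tO(x)$ for $x\,(g\log n)^{O(1)}$, and \emph{few} means $\tO(1)$. All hidden constants are absolute.

We fix an orientation of each edge and identify a walk with its signed incidence vector in $\K^E$. A \emph{cycle} is a simple closed walk. Let $Z_t$ be the span of the cycles of weight at most $t$, and define $Z_{<t}$ similarly. The space $Z_t$ contains every closed walk of weight at most $t$, and every circulation whose support has weight at most $t$.

The \emph{boundary} $\partial h$ of a function $h\in\K^F$ is the circulation whose value on an edge is the value of $h$ on its left minus the value on its right. Two circulations are \emph{homologous} if they differ by a boundary. The homology classes form a space of dimension $2g$. We use the same notions with integer coefficients.

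We write $1_S$ for the indicator function of $S\subseteq F$, and we multiply functions pointwise. The \emph{regions} of a subgraph $X$ are the components that remain when the edges of $X$ are deleted from the dual graph. A function is constant on these regions if and only if its boundary is supported on~$X$. Hence the number of regions exceeds the cycle rank of $X$ by at most one.

\subsection{Breaking ties}

Suppose that weights are positive and shortest paths are unique, and let $\sigma(x,y)$ be the shortest path from $x$ to $y$. A cycle is \emph{isometric} if it contains the shortest path between any two of its vertices. We use the following standard facts~\cite{horton,hm,bsw}.
\begin{itemize}
\item Two shortest paths, or two distinct isometric cycles, are disjoint or meet in a single path.
\item An isometric cycle through a vertex $s$ has the form $\sigma(s,x)\cdot xy\cdot\sigma(y,s)$ for some edge $xy$.
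\item A closed walk of weight $t$ that is not an isometric cycle lies in $Z_{<t}$. (Split it at a repeated vertex or along a shortcut.)
\end{itemize}

We add $\varepsilon r_e$ to the weight of each edge $e$. Here $\varepsilon$ is infinitesimal, and the $r_e$ are independent and uniform in $\{1,\dots,n^c\}$ for a large constant $c$. A minimum basis for the new weights is also minimum for the old ones.

\begin{lemma}
\label{lem:ties}
With high probability, shortest paths are unique and distinct isometric cycles have distinct weights.
\end{lemma}
\begin{proof}
The first statement follows from the isolation lemma~\cite{mvv}. For the second, fix two pairs $(s,xy)$, an edge $e$, and all perturbations except $r_e$. For each pair, the weight of $\sigma(s,x)\cdot xy\cdot\sigma(y,s)$ is a piecewise linear function of $r_e$ with at most three pieces. Suppose that shortest paths are unique, and that the two walks are cycles of equal weight, exactly one of which contains $e$. Then the difference of the two functions has a zero at $r_e$ with non-zero slope. There are $O(1)$ such zeros, and a union bound finishes the proof.
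\end{proof}

We assume this conclusion from now on. The cycles $C$ with $C\notin Z_{<w(C)}$ then form the unique minimum cycle basis $\B$. Its subset $\B_t$ of cycles of weight at most $t$ is a basis of $Z_t$.

Call a subgraph \emph{thin} if it is a union of few shortest paths and few edges. Adding a shortest path or an edge to a union of $k$ others raises the cycle rank by $O(k)$. A thin subgraph therefore has cycle rank $\tO(1)$ and few regions.

\section{Candidate Cycles}
\label{sec:candidates}

\subsection{Homotopy classes of shortest paths}

Let $T$ be the shortest path tree from a vertex $r$. Extend it to a tree-cotree decomposition~\cite{eppstein} with a set $L$ of $2g$ leftover edges. Let $Y$ consist of $L$ and the paths in $T$ from $r$ to the endpoints of $L$. Cutting $\Sigma$ along $Y$ leaves a disc.

Remove a point from some face $f_\infty$, and call the resulting surface $\Sigma^\circ$. Its fundamental group at $r$ is free on $L$. The \emph{word} $\ell(p)$ of a walk $p$ from $x$ to $y$ is the class of $\sigma(r,x)\cdot p\cdot\sigma(y,r)$ in this group. Words multiply under concatenation. The boundary of the disc spells a cyclic word of length $4g$, and the word of each edge is a subword of it or the inverse of one. So edges have only $O(g^2)$ distinct words. We compute them in $\tO(n)$ time by working up the cotree toward $f_\infty$.

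We need two known results.

\begin{lemma}[Przytycki~{\cite[Theorem 1.5]{prz}}]
\label{lem:prz}
Fix $k$. On a punctured orientable surface of Euler characteristic $-x<0$, any set of essential simple arcs between punctures that are pairwise non-homotopic and pairwise intersect at most $k$ times has size $O(x^{k+1})$.
\end{lemma}

\begin{lemma}[Cabello, Chambers, and Erickson~\cite{cce}]
\label{lem:mssp}
Consider an embedded graph of genus $g$ with $O(m)$ edges and unique shortest paths, and let a source visit the vertices of one face in order. In $\tO(m)$ time, we can list all changes to the shortest path tree and build a structure that reports the distance from any vertex of the face to any other vertex in $\tO(1)$ time.
\end{lemma}

\begin{lemma}
\label{lem:words}
In $\tO(n)$ time we can compute a set $\LL$ of few words, each of length $\tO(1)$, that contains $\ell(\sigma(s,x))$ for all vertices $s$ of $Y$ and $x$ of $G$. Afterward, the distance between any such $s$ and $x$ can be found in $\tO(1)$ time.
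\end{lemma}
\begin{proof}
We treat each of the at most $4g$ non-trivial tree paths $P$ that define $Y$ separately. Slit $G$ open along $P$ to form a graph $G_P$ with one new face. Make its shortest paths unique by a further perturbation of lower order. A shortest path of $G$ that starts on $P$ never returns to $P$ after leaving it. It is therefore the projection of a shortest path of $G_P$ that starts on the new face, and Lemma~\ref{lem:mssp} provides the distances. Likewise, shortest paths from $r$ in $G_P$ project to paths of $T$.

Let $\LL_P$ be the set of words of projections of shortest paths of $G_P$. Each is represented by a triangle of three shortest paths of $G_P$ with a corner at $r$. Any two sides meet in a segment that starts at their common corner. So the triangle is contractible, or it can be drawn as a simple loop that follows a path from $r$, goes around a cycle, and returns. The union of two triangles consists of $O(1)$ unbranched segments, so the two loops can be drawn with $O(1)$ crossings. We puncture $\Sigma^\circ$ at $r$ and apply Lemma~\ref{lem:prz} to the geodesic representatives of these loops in a hyperbolic metric. This gives $|\LL_P|=g^{O(1)}$. Prefixes of shortest paths are shortest, so every word of $\LL_P$ is reached from the identity, within $\LL_P$, by multiplying by edge words. Its length is therefore at most $4g|\LL_P|$.

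As the source moves around the new face, we keep an Euler tour of its shortest path tree in a balanced search tree. Between consecutive sources, we perform edge deletions before insertions. Each node stores the word of its portion of the tour and the set of words of the prefixes of that portion. If the source is $s$, a portion from $x$ to $y$ has word $\ell(\sigma(s,x))^{-1}\ell(\sigma(s,y))$, with paths taken in $G_P$. So each stored set has at most $|\LL_P|$ elements, and each update takes $\tO(1)$ time. For each source, we rotate the tour to start there and add the set stored at the root to $\LL$.
\end{proof}

\subsection{Chains of candidates}

A \emph{chain} is a sequence of closed walks $C_1,\dots,C_k$, its \emph{members}, together with non-zero functions $D_2,\dots,D_k\colon F\to\mathbb{Z}_{\ge0}$ such that $C_i-C_{i-1}=\partial D_i$ over the integers. The chain is \emph{bounding} if it comes with one more such function $D_1$ satisfying $C_1=\partial D_1$. Otherwise it is \emph{annular}. We store only the non-zero values $D_i(f)$, which we call \emph{entries}.

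\begin{lemma}[Borradaile, Sankowski, and Wulff-Nilsen~\cite{bsw}]
\label{lem:planar}
Given a connected plane graph of size $k$ with non-negative weights, we can compute in $k\log^{O(1)}k$ time the inclusion forest of a laminar family of sets of inner faces whose boundaries are cycles that form a minimum cycle basis over $\mathbb{Z}_2$.
\end{lemma}

Every cycle of weight $t$ in the plane graph is an \emph{integer} combination of the cycles of weight at most $t$ in this basis. Indeed, the set of faces it encloses is a sum modulo $2$ of the corresponding laminar sets. It is thus a union of atoms of this subfamily, and each atom is one set minus its maximal proper subsets.

\begin{lemma}
\label{lem:candidates}
In $\tO(n)$ time we can compute a collection of chains, and the weights of their members, with the following properties.
\begin{enumerate}
\item[(a)] Every cycle of $\B$ is a member of some chain, up to orientation.
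\item[(b)] Every face occurs in few entries.
\item[(c)] There are few annular chains, and each of their members consists of two shortest paths and an edge.
\item[(d)] The edges of any member can be listed in time proportional to their number.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider each of the few words $\gamma=\ell_1\ell(e)\ell_2^{-1}$, where $\ell_1,\ell_2\in\LL$ and $e$ is an oriented edge. The covering space of $\Sigma^\circ$ with fundamental group $\langle\gamma\rangle$ is a plane or an open annulus, because $\Sigma$ is orientable. It contains one lift of $T$ for each coset $\langle\gamma\rangle a$, and an edge $e$ leads from that lift to the lift for $\langle\gamma\rangle a\,\ell(e)$. Let $H_\gamma$ be the subgraph induced by the lifts with $a\in\LL$. It is planar, and we can build it in $\tO(n)$ time.

An isometric cycle through a vertex $s$ of $Y$ equals $\sigma(s,x)\cdot xy\cdot\sigma(y,s)$. Its word is therefore one of our words $\gamma$, and it lifts to a cycle of $H_\gamma$. A cycle that avoids $Y$ lies in the disc obtained by cutting along $Y$. We apply Lemma~\ref{lem:planar} to this disc and to each component of each $H_\gamma$, and project the resulting cycles to $G$. A cycle $C\in\B$ is then a combination of projections of weight at most $w(C)$. One of them lies outside $Z_{<w(C)}$. That projection is an isometric cycle of weight $w(C)$, so it is $C$.

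We now arrange the projections into chains. Let $H$ be a component of some $H_\gamma$. Every lift of $T$ is incident to a lift of $f_\infty$, which is unbounded in the covering space. So no bounded face of $H$ contains a lift of $T$. Since $H$ is induced, its bounded faces are lifts of faces of $G$, and each face of $G$ has at most $|\LL|$ such lifts. At most two faces of $H$ are unbounded. We take one of them as the outer face. The laminar sets that contain the other are nested, and they give an annular chain. We partition the forest of the remaining sets into heavy paths, each of which gives a bounding chain. Here $D_i(f)$ counts the lifts of $f$ in the difference of two consecutive sets. Every face of $H$ contributes to $O(\log|H|)$ entries. The disc is handled in the same way and gives only bounding chains. This proves (a) and (b).

Consecutive cycles of a chain in $H$ differ only in edges of the faces between them. We can therefore sweep through all chains with $\tO(n)$ edge insertions and deletions, maintaining the current cycle as a list in a balanced search tree. The sweep gives the weights, and a persistent copy of the edge set gives (d).

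During the sweep of an annular chain, we look for a vertex $s$ of the current cycle that projects to $Y$, and we find the edge $xy$ halfway around the cycle from $s$. We use Lemma~\ref{lem:words} to test whether the portions from $s$ to $x$ and from $s$ to $y$ project to shortest paths. If there is no such $s$ or the test fails, we remove the member and add up the functions on its two sides. An isometric cycle that meets $Y$ passes the test, and a cycle of $\B$ that avoids $Y$ is also found in the disc. So (a) still holds, and (c) follows.
\end{proof}

We call the $\tO(n)$ members of these chains \emph{candidates}.

\section{Face Signatures}
\label{sec:signatures}

Scan the candidates by increasing weight, and greedily choose $\eta_1,\dots,\eta_{2g}$ with independent homology classes over $\K$. All members of a chain are homologous, so this takes $\tO(n)$ time. Each $\eta_i$ belongs to $\B$. The class of any element of $Z_t$ is spanned by those $\eta_i$ of weight at most $t$.

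The \emph{signature} of a closed walk $C$ is a function $\chi_C\in\K^F$ such that $C-\partial\chi_C$ is a combination of the $\eta_i$. It is unique up to an additive constant, whose choice will not matter. For the empty walk we take $\chi_0=0$. In each annular chain, we compute $\chi_{C_1}$ by a search of the dual graph and set $D_1=\chi_{C_1}$. Every face still occurs in few entries, and in every chain we may take
\[
\chi_{C_i}=D_1+\dots+D_i .
\]

Let $N_t=\{h\in\K^F:\partial h\in Z_t\}$, and define $N_{<t}$ similarly.

\begin{lemma}
\label{lem:signature}
The space $N_t$ is spanned by $1$ and the signatures of $\B_t$. A candidate $C$ belongs to $\B\setminus\{\eta_1,\dots,\eta_{2g}\}$ if and only if $\chi_C\notin N_{<w(C)}$.
\end{lemma}
\begin{proof}
The signatures of $\B_t$ lie in $N_t$. Conversely, suppose $\partial h=\sum_{A\in\B_t}a_AA$. Then $\partial(h-\sum a_A\chi_A)$ is a null-homologous combination of the $\eta_i$, so it is zero. For the second statement, each $\eta_i$ has a constant signature. For any other candidate, $C-\partial\chi_C$ is a combination of strictly lighter $\eta_i$.
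\end{proof}

It remains to run the greedy algorithm on the signatures of the candidates.

\subsection{Uncrossing signatures}

We group the cycles of $\B$ into \emph{classes} by integer homology up to sign, and we orient the cycles of each class so that they are homologous. There are few classes, because a cycle that is not null-homologous belongs to an annular chain. The next lemma is a form of the nesting property of Borradaile \emph{et al.}~\cite{bcfn}.

\begin{lemma}
\label{lem:nest}
\begin{enumerate}
\item[(a)] Fix a cycle $A_0$ in a non-zero class. For the cycles $A$ of that class, there are sets $S_A\subseteq F$, totally ordered by inclusion, with $A-A_0=\partial 1_{S_A}$.
\item[(b)] Let $A\in\B$ be null-homologous, and call its two regions its \emph{sides}. Let $B\in\B$. Put $B'=0$ if $B$ is null-homologous, and otherwise let $B'$ be any cycle in its class. Then $\chi_B-\chi_{B'}$ is constant on one side of $A$.
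\end{enumerate}
\end{lemma}
\begin{proof}
(a) Distinct cycles $A,A'$ of the class meet in at most one path, so they span all circulations on $A\cup A'$. The null-homologous ones are the multiples of $A-A'$. Hence $A\cup A'$ has two regions, and any integer function with boundary $A-A'$ takes two consecutive values. This defines $S_A$, with $S_{A_0}=\emptyset$. It also shows that $1_{S_A}-1_{S_{A'}}$ cannot take both of the values $1$ and $-1$.

(b) We may assume $B\ne A$. Since $B$ meets $A$ in at most one path, its other edges lie within one side $S$ of $A$. The same holds for $B'$. If $B'=0$ or the two sides agree, then $\chi_B-\chi_{B'}$ is constant on the other side. Otherwise, write $B-B'=\partial h$ over the integers. The circulation $\partial(1_Sh)-B$ is supported on $A$, so it is a multiple of $A$. Then $B$ is null-homologous, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:uncross}
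For every $t$ there is a set $\XX_t\subseteq\B_t$ of few cycles, none of them null-homologous, with the following property. For all $A,B\in\B_t$ there are $A',B'\in\XX_t\cup\{0\}$ and $a,b\in\K$ such that
\begin{equation}
\label{eq:uncross}
(\chi_A-\chi_{A'}-a)(\chi_B-\chi_{B'}-b)\in N_{\max\{w(A),w(B)\}}.
\end{equation}
\end{lemma}
\begin{proof}
Say that a set of cycles \emph{settles} the pair $(A,B)$ if \eqref{eq:uncross} holds with $A'$ and $B'$ in the set or zero. Start with one cycle from each non-zero class of $\B_t$. If $A$ is null-homologous, choose $a$ so that $\chi_A-a=\pm1_S$, where $S$ is the side given by Lemma~\ref{lem:nest}(b). The product is then a multiple of $1_S\in N_{w(A)}$. So all pairs that include a null-homologous cycle are settled.

Now fix two non-zero classes, possibly equal, and take any ten pairs from them. We claim that one pair is settled by the cycles of the other nine. If two pairs have the same first cycle or the same second cycle, we can make the product zero. Otherwise, the Erd\H{o}s--Szekeres theorem gives four pairs $(A_1,B_1),\dots,(A_4,B_4)$ that are strictly monotone in each coordinate, in the order of Lemma~\ref{lem:nest}(a). We read indices modulo~$4$.

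The four nested sets $S_{A_i}$ partition $F$ into four bands $I_1,\dots,I_4$ with $\partial 1_{I_i}=\pm(A_{i+1}-A_i)$. The band $I_4$ consists of the faces that lie in all or none of the four sets. An edge between different bands lies on some $A_i$. An edge between $I_i$ and $I_{i+2}$ lies on one of $A_i,A_{i+1}$ and also on one of $A_{i+2},A_{i+3}$. Define bands $J_1,\dots,J_4$ from the $B_i$ in the same way, and put $Q_{i,j}=I_i\cap J_j$.

Consider the eight sets $Q_{i,j}$ with $i+j$ odd. The indices of any two of them differ in both coordinates, or differ by $2$ in one coordinate. So an edge on the boundary of one of these sets lies on at least one of our eight cycles, and an edge on the boundaries of two of them lies on at least two. Therefore
\[
\sum_{i=1}^4\bigl(w(\partial 1_{Q_{i-1,i}})+w(\partial 1_{Q_{i,i-1}})\bigr)\le\sum_{i=1}^4\bigl(w(A_i)+w(B_i)\bigr).
\]
For some $i$, one of $Q_{i-1,i}$ and $Q_{i,i-1}$ has a boundary of weight at most $\max\{w(A_i),w(B_i)\}$. Up to sign, its indicator function has the form \eqref{eq:uncross} with $(A,B)=(A_i,B_i)$ and $(A',B')=(A_{i\mp1},B_{i\pm1})$. This proves the claim.

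We finish with a sampling argument in the style of Clarkson~\cite{clarkson}. Draw ten of the unsettled pairs of the two classes independently and uniformly. By symmetry, the first nine settle the tenth with probability at least $1/10$. So some $18$ cycles settle at least a tenth of the unsettled pairs. We add them to $\XX_t$, and repeat $O(\log n)$ times for each pair of classes.
\end{proof}

\section{Cutting Signatures into Pieces}
\label{sec:pieces}

The objects in this section are used only in the analysis. Fix $t>0$ and a thin subgraph $X_0$ of weight $\tO(t)$. A \emph{piece} is a function $1_R$ or $1_R\chi_A$, where $R$ is a union of regions of $X_0$ and $A\in\B_t$. The following lemma says that modulo $N_t$ and a few more vectors, the only dependencies among pieces are that some vanish and some are parallel.

\begin{lemma}
\label{lem:pieces}
There is a linear map $\Phi$ from the span of the pieces to a coordinate space over $\K$ such that
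\begin{enumerate}
\item[(a)] $\Phi$ vanishes on $N_t$ and on every piece $1_R$;
\item[(b)] the image of every piece has at most one non-zero coordinate;
\item[(c)] $\dim(\ker\Phi/N_t)=\tO(1)$.
\end{enumerate}
\end{lemma}

The proof occupies the next three subsections.

\subsection{Arcs}

Let $X$ be the union of $X_0$, the vertex $r$, the cycles of $\XX_t$, and the $\eta_i$ of weight at most $t$. The \emph{arcs} of a cycle $A\in\B_t$ are obtained by deleting the edges of $X$ from $A$ and breaking the remainder at the vertices of $X$. A cycle disjoint from $X$ is a single arc. We regard arcs of different cycles as different objects.

For each arc $\alpha$, we want a function $\hat\alpha$ whose boundary agrees with $\alpha$ outside $X$. If $A$ is disjoint from $X$, its signature will do. Otherwise $\hat\alpha$ exists unless $\alpha$ joins two components of $X$, or closes a cycle whose homology class is not spanned by cycles of $X$. In these two cases we add $A$ to $X$ and start over. Each addition reduces the number of components or enlarges the span, and none creates a component. After few additions every $\hat\alpha$ exists, and $X$ is still thin with weight $\tO(t)$.

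Let $\RR$ be the space of functions that are constant on the regions of $X$. An arc $\alpha$ lies within one region, and we choose $\hat\alpha$ to vanish outside it. Multiplying $\hat\alpha$ by an element of $\RR$ then only scales it. Also, $\chi_A$ differs from the sum of the functions of its arcs by an element of $\RR$.

\begin{lemma}
\label{lem:product}
Let $\alpha$ and $\beta$ be arcs of $A$ and $B$, respectively. Then $\hat\alpha\hat\beta$ lies in the span of $N_t$, $\RR$, and the functions of the arcs of $A$ and $B$.
\end{lemma}
\begin{proof}
The boundary of $\hat\alpha\hat\beta$ is supported on $X\cup\alpha\cup\beta$. Suppose that the portion of $\beta$ outside $X\cup\alpha$ is empty or connected, as a subset of $\Sigma$. The boundary is then constant along that portion. After subtracting a multiple of $\hat\beta$, and then a multiple of $\hat\alpha$, we are left with an element of $\RR$.

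The supposition can fail only if $A\ne B$ and the path $A\cap B$ avoids $X$ and lies in both $\alpha$ and $\beta$. So it fails for at most one pair of arcs of $A$ and $B$. Now expand \eqref{eq:uncross}, using $\chi_{A'},\chi_{B'}\in\RR$. We find that the sum of $\hat\alpha\hat\beta$ over all pairs of arcs of $A$ and $B$ lies in the stated span. The one exceptional term must lie there too.
\end{proof}

\subsection{Spokes and gates}

Let $\delta=t/100$, and subdivide the edges so that each has weight at most $\delta$. Choose few vertices of $X$, called \emph{portals}, so that every vertex of $X$ is within distance $\delta$ of a portal along $X$. Let $U\subseteq\K^E$ be spanned by $Z_t$, the edges of $X$, and one shortest path between each two portals. We write $\equiv$ for congruence modulo $U$. A walk $p$ between portals at distance $d$ satisfies $p\equiv0$ whenever $w(p)+d\le t$.

An arc of weight at most $48\delta$ with its ends on $X$ extends along $X$ to a walk of weight at most $50\delta$ between portals. It is therefore congruent to $0$. A cycle of $\B_t$ has at most two heavier arcs, and the sum of all its arcs is congruent to $0$. Call the cycle \emph{split} if it has two arcs of weight more than $48\delta$, and call those two arcs \emph{spokes}. Then:
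\begin{itemize}
\item every arc that is not a spoke is congruent to $0$;
\item the spokes $\alpha,\alpha'$ of a split cycle satisfy $\alpha\equiv-\alpha'$;
\item a spoke weighs less than $52\delta$, and the other arcs of a split cycle weigh less than $4\delta$.
\end{itemize}

Take a shortest path forest rooted at the portals. The \emph{depth} of a vertex is its distance from its root, which is a nearest portal. For an oriented edge $e=xy$, let $\pi(e)$ be the walk that goes from the root of $x$ to $x$, across $e$, and on to the root of $y$. Every circulation $z$ equals $\sum_e z(e)\pi(e)$, because the forest paths cancel.

Let $E'$ consist of the edges of $X$ and of the split cycles. For $e\in E'$ we have $w(\pi(e))\le54\delta$. Call $e\in E'$ a \emph{gate} if the two ends of $\pi(e)$ are at distance more than $46\delta$. Every other $e\in E'$ has $\pi(e)\equiv0$. Both endpoints of a gate have depth between $22\delta$ and $27\delta$. So no gate lies on $X$, and a split cycle has gates only on its spokes. The gates of one spoke are at least $21\delta$ from both of its ends, so they lie in a subpath of weight at most $10\delta$.

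Contract each tree of the forest and delete the resulting loops. The remaining embedded graph has few vertices. By Euler's formula, its edges fall into few \emph{bundles}. A bundle is a sequence $e_1,\dots,e_k$ of edges from one portal to another, in which consecutive edges bound a disc face of degree two. Before the deletion, such a disc contained only loops at its corners, and these do not separate its two sides. So, numbering the bundle in the appropriate direction, there are faces $f_0,\dots,f_k$ of $G$ with
\[
\partial h(e_i)=h(f_i)-h(f_{i-1})\qquad\text{for all }h\in\K^F.
\]
We call these the faces of the bundle, and we call $f_k$ its \emph{last face}. We ignore bundles without gates. In the other bundles, every edge of $E'$ is a gate.

Split the sequence of gates of each bundle into \emph{runs}, which are maximal intervals of gates $e$ with congruent walks $\pi(e)$. For a run $\rho$, let $\lambda_\rho$ be one of these walks, and let $\jump_\rho(h)=\sum_{e\in\rho}\partial h(e)$. This is the change in $h$ across the run. If $\partial h$ is supported on $E'$, then
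\begin{equation}
\label{eq:jumps}
\partial h\equiv\sum_\rho\jump_\rho(h)\,\lambda_\rho .
\end{equation}
A run is \emph{inner} if it is neither first nor last in its bundle.

\begin{lemma}
\label{lem:run}
If a spoke has a gate in an inner run, then all of its gates are in that run.
\end{lemma}
\begin{proof}
Let $e$ be that gate, and let $e^-$ and $e^+$ be the gates just before and after the run. The walks $\pi(e^-)$ and $\pi(e^+)$ enclose a disc, and the gates inside this disc are those of the run. If the spoke has any other gate, then it contains a path of weight at most $10\delta$ from an endpoint of $e$ to a vertex of one of these walks, say $\pi(e^+)$. This path splits $\pi(e)-\pi(e^+)$ into two closed walks, each of weight at most $28\delta+10\delta+54\delta<t$. So $\pi(e)\equiv\pi(e^+)$, contradicting the maximality of the run.
\end{proof}

\subsection{Independence of spokes}

Call an inner run \emph{occupied} if the function $\hat\alpha$ of some spoke $\alpha$ has a non-zero jump across it. Number the occupied runs of a bundle $1,\dots,p$ in order, and write $\lambda_1,\dots,\lambda_p$ for their walks. For each $i$, choose one such $\hat\alpha$ and scale it to a function $\theta_i$ with jump $-1$. By Lemma~\ref{lem:run}, $\theta_i$ is constant on the faces of every other bundle, and on its own bundle it changes only within run $i$. By \eqref{eq:jumps}, every arc of the cycle that contains the chosen spoke is congruent to a multiple of $\lambda_i$.

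The \emph{pattern} of $\theta_i$ is the vector of its values on the last faces of all bundles. Call $i$ \emph{special} if this pattern is not a linear combination of the patterns of $\theta_1,\dots,\theta_{i-1}$. There are few bundles, so there are few special indices.

We now enlarge $U$ by few vectors, without changing the runs. For each bundle, we add the walks of its first and last runs and the walk $\lambda_p$. For each special $i$ we also add $\lambda_i$ and, if $i>1$, $\lambda_{i-1}$. From here on, $\equiv$ refers to the enlarged space.

Our coordinate space is the external direct sum of the one-dimensional subspaces of $\K^E/U$. For $x\in\K^E$, let $[x]$ be the class of $x$ placed in the summand that it spans, with $[x]=0$ if $x\equiv0$. The map $x\mapsto[x]$ is linear on each one-dimensional subspace of $\K^E/U$.

\begin{lemma}
\label{lem:formal}
If $\sum_\alpha a_\alpha\hat\alpha\in\RR$, then $\sum_\alpha a_\alpha[\alpha]=0$.
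\end{lemma}
\begin{proof}
Call a cycle \emph{live} if one of its arcs is not congruent to $0$. A live cycle is split, and neither of its spokes is congruent to $0$. By \eqref{eq:jumps} and Lemma~\ref{lem:run}, each of these spokes $\alpha$ has all its gates in one occupied run $\rho$, and $[\alpha]=\jump_\rho(\hat\alpha)[\lambda_\rho]$.

Write the hypothesis as $h+h'=0$. Here $h'$ collects the terms from cycles that are not live, and $h$ collects the other terms and the element of $\RR$. Then $\partial h$ is supported on $E'$, it vanishes on all gates outside occupied runs, and
\[
\sum_\alpha a_\alpha[\alpha]=\sum_\rho\jump_\rho(h)[\lambda_\rho].
\]
We show that each bundle contributes zero to the right-hand side.

Fix a bundle. Let $c_i$ be the jump of $h$ across its $i$th occupied run, and put $z_j=\sum_{i\le j}c_i\lambda_i$, so that $z_0=0$. We claim that $z_j$ is congruent to a multiple of $\lambda_j$ for each $j\ge1$. The same then holds for $z_{j-1}=z_j-c_j\lambda_j$, so $c_j[\lambda_j]=[z_j]-[z_{j-1}]$. The contribution of the bundle telescopes to $[z_p]$, which is zero because $\lambda_p\equiv0$.

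We prove the claim by induction on $j$. For every special $i\le j$, the induction hypothesis and the enlargement of $U$ give $z_{i-1}\equiv0$ and $\lambda_i\equiv0$. This settles the case where $j$ is special. Otherwise there is a function
\[
q=\theta_j-\sum_{\text{special }i<j}b_i\theta_i
\]
that vanishes on the last faces of all bundles. We evaluate $\partial(qh)$ in two ways.

First we use \eqref{eq:jumps}. The function $q$ vanishes on the faces of all other bundles, so they contribute nothing. Let $f$ be the last face of our bundle. Since $q(f)=0$, we may replace each $\theta_i$ in the definition of $q$ by $\theta_i-\theta_i(f)$. Along our bundle, this function is $1$ before run $i$ and $0$ after it. Its product with $h$ therefore contributes $z_{i-1}$ plus a multiple of $\lambda_i$. For special $i$ this contribution is congruent to $0$. Hence $\partial(qh)$ is congruent to $z_{j-1}$ plus a multiple of $\lambda_j$.

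Second, $qh=-qh'$. By Lemma~\ref{lem:product}, $\partial(qh')$ is congruent to a combination of arcs of cycles that are not live and arcs of the cycles used to define $q$. Each such arc is congruent to a multiple of $\lambda_j$.

Comparing the two evaluations shows that $z_{j-1}$ is congruent to a multiple of $\lambda_j$. So is $z_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
By Lemma~\ref{lem:formal}, there is a linear map $\Phi$ with $\Phi(\RR)=0$ and $\Phi(\hat\alpha)=[\alpha]$ for every arc $\alpha$. Modulo $\RR$, a piece $1_R\chi_A$ is the sum of $\hat\alpha$ over some of the arcs of $A$. At most two arcs of $A$ have non-zero images, and these images are opposite. This gives (b). It also gives $\Phi(\chi_A)=0$, and hence (a).

If $\Phi(h)=0$, then $\partial h\in U$. The space $U$ is spanned by $Z_t$, the edges of $X$, and few other vectors, and $X$ has cycle rank $\tO(1)$. So the circulations in $U$ have dimension $\tO(1)$ modulo $Z_t$. This gives (c).
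\end{proof}

\subsection{Parts}

Our algorithm also stores sets of faces that no signature has yet separated. The next lemma lets us apply Lemma~\ref{lem:pieces} to them.

\begin{lemma}
\label{lem:parts}
Let $R$ be a union of regions of $X_0$, and let $f\in R$. Let $P$ be the set of faces of $R$ on which every signature of $\B_t$ takes the same value as on $f$. There is a thin subgraph $X_1\supseteq X_0$ of weight $\tO(t)$ such that $1_P$ is the sum of an element of $N_t$ and a function that is constant on the regions of $X_1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nest}(a), each non-zero class of $\B_t$ has at most three cycles such that agreeing with $f$ on their signatures implies agreeing on the whole class. They are $A_0$, the last $A$ with $f\notin S_A$, and the first $A$ with $f\in S_A$. Let $X'$ consist of $X_0$, these cycles, and the $\eta_i$ of weight at most $t$. The set $R'$ of faces of $R$ that agree with $f$ on all non-zero classes is a union of regions of $X'$.

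For each null-homologous cycle of $\B_t$, take the side that avoids $f$. These sides form a laminar family by Lemma~\ref{lem:nest}(b). Its maximal sets $S_1,S_2,\dots$ are disjoint, and
\[
1_P=1_{R'}-\sum_i1_{S_i\cap R'}.
\]
For all but few $i$, the edges of $X'$ incident to faces of $S_i$ weigh at most $t/2$ in total. Consider such an $i$. Each edge of the cycle that bounds $S_i$ lies on the boundary of only one of $S_i\cap R'$ and $S_i\setminus R'$. So one of these two sets has a boundary of weight at most $t/2+t/2$, and its indicator lies in $N_t$. Since $1_{S_i}\in N_t$, we get $1_{S_i\cap R'}\in N_t$ in either case. We obtain $X_1$ by adding to $X'$ the cycles that bound the few remaining sets $S_i$.
\end{proof}

\section{Selecting Cycles}
\label{sec:selecting}

\subsection{Rounds}

We decide the candidates in rounds. Let $\tau$ be the least weight of an undecided candidate. The next round decides all candidates with weight in $[\tau,2\tau)$. An edge is \emph{heavy} if its weight is at least $2\tau$, \emph{tiny} if its weight is at most $\tau/(8m)$, and \emph{active} otherwise. Since $\tau$ at least doubles between rounds, each edge is active in $O(\log n)$ rounds. It therefore suffices to perform a round with $m_\tau$ active edges in $\tO(1+m_\tau)$ time.

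Let $\Omega$ be the set of faces incident to active edges. No function used in the round has a heavy edge in its boundary. If such a function vanishes on $\Omega$, then its boundary consists of tiny edges, so the function lies in $N_{\tau/8}$. For $t\ge\tau/8$, we can thus test membership in $N_t$ after restricting all functions to $\Omega$. The algorithm stores only these restrictions. If $\Omega$ is empty, the round selects nothing.

For each chain with entries in $\Omega$, we list those entries in order. The lists have total length $\tO(m_\tau)$. The restricted signature of a member is the sum of a prefix of its list, and we call the length of that prefix its \emph{position}. At each non-zero position, we use a range minimum query to find a lightest member, and we keep it if its weight is less than $2\tau$. We discard the other members for this round. For each $t<2\tau$, the kept members of weight at most $t$, together with the function~$1$, still span the restriction of $N_t$. The round processes all kept members by increasing weight, including those lighter than $\tau$.

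\subsection{Finding the cells}

We would like to cut the surface along the cycles of Lemma~\ref{lem:uncross}, but we do not know them. We find adequate substitutes by repeated bisection.

Some kept members of annular chains are \emph{marked}, initially the first and last of each chain. Consecutive marked members $C_i,C_j$ of a chain form a \emph{gap}, whose \emph{gap function} is the integer function $D_{i+1}+\dots+D_j$. Two faces lie in the same \emph{cell} if they agree on all gap functions and on all signatures of marked members.

Let $X_0$ be the union of the marked members and the $\eta_i$ of weight less than $2\tau$. Each cell is a union of regions of $X_0$. As long as there are few marks, Lemma~\ref{lem:candidates}(c) shows that $X_0$ is thin and has weight $\tO(\tau)$. In particular, there are few cells.

Two faces of $\Omega$ lie in the same \emph{part} if they lie in the same cell and agree on all signatures processed so far. A cell \emph{fails} if a single signature increases its number of parts by more than one. When a cell fails, we consider every gap whose function is non-zero on that cell, and we mark the median of the kept members strictly inside the gap, if there are any. We then restart the round.

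\begin{lemma}
\label{lem:restart}
A round has few restarts and few marks.
\end{lemma}
\begin{proof}
Let $\XX$ be the set given by Lemma~\ref{lem:uncross} for the basis cycles of weight less than $2\tau$. Suppose that all signatures of $\XX$ are constant on $R\cap\Omega$ for some cell $R$. By \eqref{eq:uncross}, the restriction of $N_t$ to $R\cap\Omega$ is closed under multiplication for every $t<2\tau$. A space of functions that contains $1$ and is closed under multiplication contains the indicator of each maximal set on which all its functions are constant. So the number of parts of $R$ equals the dimension of the restriction. This dimension grows by at most one at a time, and $R$ does not fail.

Hence, if $R$ fails, some $A\in\XX$ has a signature that is not constant on $R\cap\Omega$. The cycle $A$ belongs to an annular chain. The kept member at its position is unmarked, so it lies strictly inside a gap. The function of that gap is non-zero on $R$, because its summands are non-negative. We therefore halve that gap. This happens $O(\log n)$ times for each of the few cycles of $\XX$. Each restart adds few marks, since a face occurs in few entries.
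\end{proof}

\subsection{Testing independence}

We now describe one pass through the kept members, with the cells fixed. Let $W$ be the space of functions on $\Omega$ that are constant on the current parts. We maintain a subspace $M\subseteq W$ that contains $1$ and all processed signatures. We also maintain a set of pieces, called \emph{variables}, that forms a basis of $W/M$. The \emph{label} of a function in $W$ is its coordinate vector in this basis. We store the label of the indicator of each part, and the label of $1_R\chi_C$ for each cell $R$ and accepted candidate $C$.

To add a function with a non-zero label to $M$, we set its label equal to zero and solve for any one of its variables. We call this an \emph{elimination}. Initially the parts are the cells that meet $\Omega$, the space $M$ consists of the constants, and the variables are the indicators of all but one of these cells.

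In every chain, position $0$ has signature $0$ and counts as both processed and accepted. We process a candidate $C$ as follows.
\begin{enumerate}
\item Let $C'$ be the processed member of the same chain whose position is nearest to that of $C$. Compute $v=\chi_C-\chi_{C'}$ by scanning the entries between them. If $v$ is constant on each part and has label zero, then $\chi_C\in M$, and we \emph{reject} $C$.

\item Otherwise we \emph{accept} $C$. Let $C''$ be the nearest previously accepted member of the chain. Compute $v'=\chi_C-\chi_{C''}$ by scanning, and refine the parts by $v'$. If a cell fails, the pass ends. Otherwise, for each cell $R$ we use the equation
\[
1_R\chi_C=1_R\chi_{C''}+1_Rv'.
\]
If no part of $R$ splits, the equation gives the label of $1_R\chi_C$. If a part $P$ splits into $P_1$ and $P_2$, we make $1_R\chi_C$ a new variable. Since $v'$ takes different values on $P_1$ and $P_2$, this equation and $1_P=1_{P_1}+1_{P_2}$ determine their labels. After treating all cells, we add $\chi_C=\sum_R1_R\chi_C$ to~$M$.

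\item If $w(C)\le\tau/8$, we take one more step, whether or not $C$ was accepted. For each cell $R$, we add $1_Rv$ to $M$ if the active edges in its boundary weigh at most $\tau/2$ in total.
\end{enumerate}

The functions added in step~3 lie in $N_{5\tau/8}$. Once the weights reach $\tau$, the space $M$ is therefore spanned by $1$ and the processed signatures. By Lemma~\ref{lem:signature}, the candidates accepted from then on are exactly the cycles of $\B\setminus\{\eta_1,\dots,\eta_{2g}\}$ with weight in $[\tau,2\tau)$, each accepted once. Lighter accepted candidates also belong to $\B$.

\begin{lemma}
\label{lem:scan}
Each entry is scanned $O(\log n)$ times in a pass.
\end{lemma}
\begin{proof}
Consider step~1. An entry that lies beyond the last processed position is scanned at most once before it lies between two processed positions. After that, each scan of the entry at least halves the distance between the processed positions around it. The same argument applies to step~2, with accepted positions.
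\end{proof}

\begin{lemma}
\label{lem:sparse}
After each elimination, the labels of all parts, cells, and stored pieces have few non-zero coordinates.
\end{lemma}
\begin{proof}
First consider the period in which $w(C)\le\tau/8$. No cell has failed, so $W$ is spanned by the functions $1_R$ and $1_Rv$, where $v$ ranges over the differences computed in step~1. We claim that step~3 adds all but few of the functions $1_Rv$ to $M$.

By Lemma~\ref{lem:scan}, few differences start at position $0$ of an annular chain. Every other difference has $\partial v=C-C'$, whose support weighs at most $\tau/4$. Any further active edge in the boundary of $1_Rv$ is an edge of $X_0$ incident to a face scanned for $v$. So if $1_Rv$ is not added, then these edges of $X_0$ weigh more than $\tau/4$. Each face is scanned few times, and $X_0$ weighs $\tO(\tau)$. The claim follows. Thus $\dim(W/M)=\tO(1)$ throughout this period, and all labels are sparse.

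Now consider a later moment. Since $\dim(N_t/N_{<t})\le1$ for every $t$, the processed signatures and $1$ span the restriction of $N_t$ for some $t\in[\tau/8,2\tau)$. We return to functions on all of $F$. Let $\overline M$ be spanned by $N_t$ and the functions added in step~3. A relation among our functions holds modulo $M$ on $\Omega$ if and only if it holds modulo $\overline M$ on $F$. Let $W_0$ be spanned by the functions $1_R$ and $1_R\chi_A$, for cells $R$ and $A\in\B_{\tau/8}$. Then $\overline M\subseteq N_t+W_0$, and by the previous paragraph the codimension is $\tO(1)$.

Let $z$ be the function whose label we want to bound. If $z$ is a piece, take the map $\Phi$ of Lemma~\ref{lem:pieces} for $X_0$. If $z$ is the indicator of a part, extend the part to $F$ as in Lemma~\ref{lem:parts}, and take $\Phi$ for the subgraph $X_1$ of that lemma. All our pieces remain pieces for $X_1$. In both cases $\Phi(z)$ has at most one non-zero coordinate.

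Since $W_0$ is spanned by pieces, $\Phi(W_0)$ is a coordinate subspace. Delete those coordinates, and call the resulting map $\Phi'$. Its kernel is $\ker\Phi+W_0$, which contains $\overline M$ with some codimension $d=\tO(1)$.

The variables are independent modulo $\overline M$. So the rank of their images under $\Phi'$ falls short of their number by at most $d$. Each image has at most one non-zero coordinate. Hence all but at most $2d$ variables have a non-zero coordinate that they share with no other variable. Such a variable can occur in the label of $z$ only if its coordinate is non-zero in $\Phi'(z)$. The label of $z$ therefore has at most $2d+1$ non-zero coordinates.
\end{proof}

\begin{lemma}
\label{lem:pass}
A pass takes $\tO(1+m_\tau)$ time.
\end{lemma}
\begin{proof}
We do not rewrite all stored labels after an elimination. Instead, we number the eliminations and group them into dyadic intervals. When an interval is complete, we record for each variable eliminated in it the label of that variable at the end of the interval. We compute these records by substituting the records of the second half into those of the first. To bring a stored label up to date, we pass it through $O(\log n)$ complete intervals that cover the eliminations since it was written. Every record and every intermediate result is the label of a part, cell, or stored piece just after some elimination. By Lemma~\ref{lem:sparse}, reading a label takes $\tO(1)$ time, and the records cost $\tO(1)$ time per elimination.

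To test whether $v$ is constant on the parts, we group its support by part and compare with the sizes of the parts. We refine the parts by moving only faces in the support of $v'$. Steps~1 and~2 read $\tO(1)$ labels per scanned entry. Step~2 creates few new labels, and we apply its elimination to them at once. These steps thus take $\tO(1)$ time per scanned entry. Step~3 also examines the active edges of the scanned faces. Lemma~\ref{lem:scan} gives the total.
\end{proof}

By Lemmas~\ref{lem:restart} and~\ref{lem:pass}, all rounds together take $\tO(n)$ time. We return $\eta_1,\dots,\eta_{2g}$ and the candidates that the final pass of each round accepts within its weight range. With Lemmas~\ref{lem:ties} and~\ref{lem:candidates}, this proves our main result.

\begin{theorem}
\label{thm:main}
Let $G$ be a simple graph with $n$ vertices and non-negative real edge weights, cellularly embedded on an orientable surface of genus $g\ge1$, and let $\K$ be any field. With high probability, we can compute an implicit representation of a minimum cycle basis of $G$ over $\K$ in $n\,(g\log n)^{O(1)}$ time. The representation gives the weight of each basis cycle and lists the edges of any basis cycle in time proportional to their number.
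\end{theorem}

For $\K=\mathbb{Q}$, we avoid arithmetic on large numbers by using a random prime, as Hariharan, Kavitha, and Mehlhorn~\cite{hkm} do for general graphs.

\begin{corollary}
\label{cor:directed}
The same bound holds for directed minimum cycle bases, with all linear algebra performed on $O(\log n)$-bit integers.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\K=\mathbb{Z}_p$, for a random prime $p$ with sufficiently many $O(\log n)$ bits. Every cycle basis over $\mathbb{Z}_p$ is a basis over $\mathbb{Q}$. Conversely, fix a minimum basis over $\mathbb{Q}$, and restrict its incidence matrix to the edges outside a spanning tree. The determinant is a non-zero integer of absolute value at most $m^m$, so it has $O(m\log m)$ prime factors. With high probability $p$ is not among them. The fixed basis is then also a basis over $\mathbb{Z}_p$, and the two minimum weights agree.
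\end{proof}

\end{document}
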